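# Non-transitive Moore spaces and compact spaces: quasi-uniform aspects of C-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A topological space is transitive if its finest compatible quasi-uniformity has a base of quasi-orders. We construct a separable Tychonoff Moore space that is quasi-metrizable but neither transitive nor non-archimedeanly quasi-metrizable. Its distance functions are points of a C-space with a countable core basis, and its quasi-metric solves a fixed point equation expressed in terms of that basis. A variant of the construction gives a non-archimedeanly quasi-metrizable space that is not transitive. Finally, we construct a compact Hausdorff space that is not transitive. This answers three classical questions on quasi-uniform spaces in the negative. No axioms beyond ZFC are used.

## Introduction

By a *distance* on a set $X$ we mean a map $d:X\times X\to[0,\infty]$ with
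$$d(x,x)=0,\qquad d(x,z)\le d(x,y)+d(y,z).$$
It is a *quasi-metric* if it is finite and vanishes only on the diagonal. It is *non-archimedean* if the sum may be replaced with the maximum. The balls $N(x,\varepsilon)=\{y:d(x,y)<\varepsilon\}$ generate a topology $\tau_d$.

A *neighbornet* of a space is a relation $T$ such that each $T(x)=\{y:(x,y)\in T\}$ is a neighborhood of $x$. A space is *transitive* if its finest compatible quasi-uniformity has a base of transitive neighbornets. Informally, approximation up to $\varepsilon$ may then be replaced with approximation along a quasi-order.

Many familiar spaces are transitive, among them the orthocompact semi-stratifiable spaces (Junnila [6], see also [4]) and the generalized ordered spaces (Kofner [9]). The standard counterexample is Kofner's plane [7], which is quasi-metrizable but not non-archimedeanly so. Künzi and Watson [11] gave a combinatorial analogue of it. Kofner's plane is neither developable nor compact, and so it leaves the following questions untouched.

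- **(Q1)** Is every quasi-metrizable Moore space transitive? Equivalently, is every such space non-archimedeanly quasi-metrizable?
- **(Q2)** Is every non-archimedeanly quasi-metrizable space transitive?
- **(Q3)** Is every compact Hausdorff space transitive?

They go back to the work of Junnila, Kofner, Fletcher and Lindgren around 1980; see [4], [8] and the survey [10]. We know of no earlier answer to any of them, although we have not been able to check the most recent literature on these questions. All three answers are negative.

Our approach to (Q1) and (Q2) has parallels in Erné's study of C-spaces [3], the spaces in which every point has a neighborhood base of principal filters. Such a space is encoded by its interior relation, which is transitive and interpolating. That relation is determined on any *core basis*, and a core basis may be chosen as small as the weight of the space. Good separation properties appear when the topology is joined with a *cotopology*, a topology having the dual specialization order.

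We work with a space assembled from reduced copies of itself. As in Kofner's argument, steps permitted by a transitive neighbornet are concatenated until they leave a unit ball. To continue a chain of steps, a copy must carry a prediction for every place at which the chain might end. One prediction for each point is too much, by Cantor's theorem. We therefore attach the predictions to a countable family of sets. For the Moore space, the functions $d(x,\cdot)$ may be regarded as points of a C-space with a countable core basis. Their lower semicontinuity yields the fixed point and the regularity of the space.

Section 1 contains the basic lemmas, and Section 2 introduces the fixed point equation. In Section 3 we construct the Moore space, which is our main result. In Section 4 we vary the construction to settle (Q2). Section 5, on (Q3), is independent of the fixed point equation and uses van Douwen's technique [1] for refining a metric topology to a locally compact one.

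## 1. Distances, neighbornets and C-spaces

We work in ZFC and write $\mathfrak c=2^{\aleph_0}$. For quasi-uniformities refer to [4], for domain theory to [5], and for C-spaces to [3]. We put $d(x,V)=\inf_{v\in V}d(x,v)$, with $\inf\emptyset=\infty$.

Every distance induces an interpolating transitive relation on *formal balls* (cf. [2]), namely $(x,r)\mathrel\varrho(y,s)\Leftrightarrow d(x,y)<r-s$ for $r,s>0$, and hence a C-space. A transitive neighbornet, on the other hand, is a quasi-order whose upper sets are open, and so defines an Alexandroff-discrete space. The following notion expresses that the second kind of structure cannot replace the first.

Call a distance $d$ on a space an *obstruction* if its balls are open and every transitive neighbornet contains a pair $(p,q)$ with $d(p,q)\ge1$.

**Lemma 1.1.**

1. *A space with an obstruction is not transitive.*
2. *If an open or closed subspace $Y$ of $X$ has an obstruction, then so has $X$.*

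*Proof.* (1) The relations $\{d<\varepsilon\}$ generate a quasi-uniformity whose topology is coarser than the given one. Its join with any compatible quasi-uniformity is compatible. Hence $\{d<1\}$ belongs to the finest one, but it contains no transitive neighbornet.

(2) If $Y$ is open, extend $d$ by $d(x,y)=0$ for $x\notin Y$, and by $d(x,y)=\infty$ for $x\in Y$, $y\notin Y$. If $Y$ is closed, put $d(x,y)=0$ for $y\notin Y$, and $d(x,y)=\infty$ for $x\notin Y$, $y\in Y$. Either extension is a distance with open balls, and transitive neighbornets of $X$ restrict to transitive neighbornets of $Y$. □

Let $K$ be a Cantor set. The lower semicontinuous maps $f:K\to[0,1]$ form a continuous lattice $L$, hence a C-space in the Scott topology. For closed $V\subseteq K$ write $f(V)=\inf f[V]$; this infimum is attained if $V\ne\emptyset$.

For clopen $V$ and rational $r\in\,]0,1[$, the step function $r\chi_V$ is way below $f$ iff $r<f(V)$. The finite joins of these step functions form a countable core basis of $L$. Thus the numbers $f(V)$ describe the interior relation on that basis. We need only the following two facts about them.

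**Lemma 1.2.** *Let $f\in L$.*

1. *If $f$ is the join of an increasing sequence $(f_n)$ in $L$, then $f(V)=\sup_nf_n(V)$ for all closed $V$.*
2. *If $(V_n)$ is a decreasing sequence of closed sets with intersection $\{q\}$, then $f(q)=\sup_nf(V_n)$.*

*Proof.* The inequalities $\ge$ are clear. Let $r$ be smaller than the left-hand side. The compact sets $V\cap\{f_n\le r\}$, respectively $V_n\cap\{f\le r\}$, decrease and have empty intersection. So one of them is empty. □

The sets $\{y:d(x,y)>r\}$ generate a cotopology of $\tau_d$. In the next lemma, $\tau_d$ coincides with the resulting patch topology.

**Lemma 1.3.** *Let $d$ be a quasi-metric and $\rho\le d$ a metric such that each $d(x,\cdot)$ is lower semicontinuous for $\rho$. Then $\tau_d$ is a Tychonoff topology.*

*Proof.* Since $\tau_d$ refines $\tau_\rho$, it is Hausdorff and makes $d(x,\cdot)$ lower semicontinuous. As balls are open, $d(x,\cdot)$ is also upper semicontinuous. This continuous function vanishes at $x$ and is at least $\varepsilon$ outside $N(x,\varepsilon)$. □

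## 2. Self-similar distances

A *relay* on a set $Z$ consists of

- two disjoint alphabets $A$ and $B$, with union $\Sigma$;
- injections $\varphi_\sigma:Z\to Z$ $(\sigma\in\Sigma)$ whose images partition $Z$;
- for $a\in A$ and $b\in B$, a possibly empty set $V_{ab}\subseteq Z$, a point $u_{ab}\in Z$, and a number $\varepsilon_{ab}>0$.

The idea is that one may pass from the part $V_{ab}$ of copy $a$ to the point $u_{ab}$ of copy $b$, at cost $\varepsilon_{ab}$. Fix $\lambda=2/3$. For a distance $e\le1$ on $Z$, define $\Phi e$ by
$$
\begin{aligned}
\Phi e(\varphi_\sigma x,\varphi_\sigma y)&=\lambda\,e(x,y)&&(\sigma\in\Sigma),\\
\Phi e(\varphi_ax,\varphi_by)&=\min\{1,\ \lambda\,e(x,V_{ab})+\varepsilon_{ab}+\lambda\,e(u_{ab},y)\}&&(a\in A,\ b\in B),\\
\Phi e(p,q)&=1&&\text{in all other cases.}
\end{aligned}
$$
Since $\lambda<1$, iterated copies become small. Since $2\lambda>1$, crossing two copies in succession may nevertheless cost a full unit.

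**Lemma 2.1.** *$\Phi$ is an isotone self-map of the complete lattice of all distances $e\le1$ on $Z$. In particular, it has a fixed point.*

*Proof.* The inequality $\Phi e(p,r)\le\Phi e(p,q)+\Phi e(q,r)$ is trivial unless both summands are below $1$. In that case $p,q,r$ lie in copies with letters $(\sigma,\sigma,\sigma)$, $(a,a,b)$ or $(a,b,b)$. The first and third cases follow from the triangle inequality for $e$, and the second from $e(x,V)\le e(x,y)+e(y,V)$.

Clearly $\Phi e$ vanishes on the diagonal and $\Phi$ is isotone. Pointwise suprema of distances are distances, so the Knaster–Tarski theorem applies. □

For a word $w=\sigma_1\dots\sigma_m$ put $\varphi_w=\varphi_{\sigma_1}\circ\dots\circ\varphi_{\sigma_m}$, and call $H_w=\varphi_w[Z]$ a *piece* of length $m$. For a relation $T$ put
$$T_w=\{(x,y):(\varphi_wx,\varphi_wy)\in T\}.$$
If $T$ is a transitive neighbornet and $\varphi_w$ is continuous, then $T_w$ is a transitive neighbornet, too. We shall use the familiar principle of bar induction.

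**Lemma 2.2.** *Let some finite words over an alphabet be called good. Suppose that*

- (b1) *every infinite word has a good initial segment;*
- (b2) *$w$ is good whenever all its one-letter extensions $w\sigma$ are good.*

*Then the empty word is good.*

*Proof.* Otherwise, repeated use of (b2) produces an infinite word violating (b1). □

## 3. A quasi-metrizable Moore space

Let $K=\{0,1,2\}^\omega$. For $x\ne y$ put $\rho(x,y)=2^{-n}$, where $n$ is the length of the longest common initial segment. Put
$$F=\{0,1\}^\omega,\qquad B=\{0,1\}^{<\omega},\qquad A=K^B.$$
As $B$ is countable, there is a bijection $\beta:A\to F$. The substitution $0\mapsto0$, $1\mapsto10$, $2\mapsto11$ defines a non-expansive bijection $c:K\to F$. We define a relay on $K$ as follows.

- $\varphi_b(x)$ is the concatenation $b\,2\,x$.
- $\varphi_a(x)$ is the element of $F$ having $\beta(a)$ at the even places $0,2,\dots$ and $c(x)$ at the odd places.
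- $V_{ab}=\{x:\varphi_a(x)\text{ begins with }b\}$, $\ u_{ab}=a(b)$, $\ \varepsilon_{ab}=2^{-|b|}$.

The sets $H_a$ partition $F$, and the sets $H_b$ partition $K\setminus F$. For every letter $\sigma$,
$$\rho(\varphi_\sigma x,\varphi_\sigma y)\le\tfrac12\rho(x,y).\tag{$*$}$$
In particular, all pieces are $\rho$-compact and all $V_{ab}$ are $\rho$-clopen. So $\Phi$ uses the interior relation of $L$ only on the countable core basis.

**Lemma 3.1.** *There is a quasi-metric $d$ on $K$ with $\rho\le d\le1$ and $\Phi d=d$ such that each $d(x,\cdot)$ belongs to $L$.*

*Proof.* Let $\mathcal D$ be the set of distances $e$ with $\rho\le e\le1$ and $e(x,\cdot)\in L$ for all $x$. We show that $\Phi$ maps $\mathcal D$ into itself.

Let $e\in\mathcal D$. Within one copy, $\rho\le\Phi e$ follows from $(*)$. For $v\in V_{ab}$, both $\varphi_av$ and $\varphi_by$ begin with $b$, whence
$$\rho(\varphi_ax,\varphi_by)\le\rho(\varphi_ax,\varphi_av)+2^{-|b|}\le\lambda\,e(x,v)+\varepsilon_{ab}.$$
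Thus $\rho\le\Phi e$ everywhere.

Next let $r<1$ and $p=\varphi_\sigma x$. We must show that $S=\{q:\Phi e(p,q)\le r\}$ is $\rho$-closed. The set
$$E=S\cap H_\sigma=\varphi_\sigma[\{y:\lambda\,e(x,y)\le r\}]$$
is compact, and $S=E$ if $\sigma\in B$.

If $\sigma=a\in A$, then $S$ is the union of $E$ and the compact sets $S\cap H_b$, $b\in B$. Suppose $S\cap H_b\neq\emptyset$. Then $\lambda\,e(x,V_{ab})\le r$. Since this infimum is attained, some point of $E$ begins with $b$. Hence all of $S\cap H_b$ lies within $\rho$-distance $2^{-|b|}$ of $E$. There are only finitely many $b$ of each length, so $S$ is closed.

Now $\rho\in\mathcal D$, and the sequence $\Phi^n\rho$ increases. Its supremum $d$ belongs to $\mathcal D$. By Lemma 1.2 (1), the formulas defining $\Phi$ commute with this supremum. Therefore $\Phi d=d$. □

For the rest of this section, let $X=(K,\tau_d)$.

**Proposition 3.2.** *$X$ is a separable Tychonoff Moore space.*

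*Proof.* By Lemma 1.3, $X$ is Tychonoff. For a word $w$ of length $m$ we have
$$d(\varphi_wx,\varphi_wy)=\lambda^md(x,y).$$
Thus $\varphi_w$ embeds $X$ as the closed subspace $H_w$, and $d\le\lambda^m$ on $H_w\times H_w$. The pieces of length $m$ partition $X$.

The *type* of a word is obtained by replacing each letter from $A$ with one fixed symbol. There are only countably many types. The family $(H_a)_{a\in A}$ is discrete in $X$, because $N(p,1)$ meets $H_a$ only if $p\in H_a$. A discrete family of closed sets remains discrete when each member is replaced with a discrete family of closed subsets of it. By induction on the length, the pieces of any fixed type $\theta$ therefore form a discrete closed family.

Let $C_\theta$ be the union of that family and $m$ the length of $\theta$. For $w$ of type $\theta$, put
$$G_w=\Big(\bigcup_{x\in H_w}N(x,\lambda^m)\Big)\setminus(C_\theta\setminus H_w).$$
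These sets and $X\setminus C_\theta$ form an open cover $\mathcal G_\theta$. For $x\in H_w$, the only member containing $x$ is $G_w$, and $G_w\subseteq N(x,2\lambda^m)$. So the covers $\mathcal G_\theta$ form a development.

If $p\in H_a$ and $b$ is an initial segment of $p$, then
$$d(p,\varphi_bu_{ab})\le2^{-|b|}.\tag{$**$}$$
Hence every ball meets some $H_b$. By induction on $m$, every ball meets some $H_w$ with $w\in B^m$. Since $\lambda^m\to0$, every ball contains one of these countably many pieces. Thus $X$ is separable. □

**Proposition 3.3.** *The quasi-metric $d$ is an obstruction on $X$.*

*Proof.* Let $T$ be a transitive neighbornet. Call a word $w$ *good* if $T_w$ contains a pair $(p,q)$ with $d(p,q)=1$. We verify the hypotheses of Lemma 2.2.

(b1) The pieces along an infinite word form a decreasing sequence of nonempty $\rho$-compact sets, so they have a common point $x$. Their $d$-diameters tend to $0$. Hence $H_w\subseteq T(x)$ for some initial segment $w$. Writing $x=\varphi_wp$, we get $T_w(p)=X$. Choose $a\in A$ with $p\notin H_a$, and any $q\in H_a$. Then $d(p,q)=1$, so $w$ is good.

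(b2) Suppose all $w\sigma$ are good. For each $b\in B$ choose
$$(p_b,q_b)\in T_{wb}\quad\text{with}\quad d(p_b,q_b)=1.$$
The function $a:b\mapsto p_b$ is itself a letter in $A$, and $u_{ab}=p_b$. Since $wa$ is good, there is a pair $(p,q)\in T_{wa}$ with $d(p,q)=1$.

Let $b$ run through the initial segments of $\varphi_aq$. The sets $V_{ab}$ decrease and have intersection $\{q\}$. By Lemma 1.2 (2) and $(**)$, a sufficiently long $b$ satisfies both
$$d(p,V_{ab})\ge\tfrac12\qquad\text{and}\qquad\varphi_bp_b\in T_w(\varphi_aq).$$
We obtain a chain
$$\varphi_ap\ \ T_w\ \ \varphi_aq\ \ T_w\ \ \varphi_bp_b\ \ T_w\ \ \varphi_bq_b,$$
so $(\varphi_ap,\varphi_bq_b)\in T_w$ by transitivity. The equation $d=\Phi d$ gives
$$d(\varphi_ap,\varphi_bq_b)\ge\min\{1,\ \tfrac23\cdot\tfrac12+\tfrac23\cdot1\}=1.$$
Thus $w$ is good.

By Lemma 2.2 the empty word is good, which is the claim. □

**Theorem 3.4.** *There is a separable, quasi-metrizable Tychonoff Moore space that*

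1. *is not transitive,*
2. *is not non-archimedeanly quasi-metrizable,*
3. *has no $\sigma$-interior-preserving base,*
4. *is not orthocompact.*

*Proof.* Take $X$. Statement (1) follows from Proposition 3.3 and Lemma 1.1.

If one of (2), (3), (4) failed, there would be transitive neighbornets $T_n$ $(n\in\omega)$ such that the sets $T_n(x)$ form a neighborhood base at each $x$. In case (2), take the balls of radius $2^{-n}$. In the other cases, intersect the members containing $x$ of an interior-preserving open family. In case (4) these families are refinements of the covers $\mathcal G_\theta$. We exclude such a sequence by a standard gluing argument.

Given $x$, choose $n$ with $T_n(x)\subseteq N(x,\frac12)$. Then choose a piece with $x\in H_w\subseteq T_n(x)$ and $\lambda^{|w|}\le\frac12$. For all $y\in H_w$ we have
$$T_n(y)\subseteq T_n(x)\subseteq N(y,1).$$
Group the pieces so obtained according to $n$ and the type of $w$. This gives closed sets $C_i$ $(i\in\omega)$ covering $X$ and transitive neighbornets $R_i$ such that $R_i(y)\subseteq N(y,1)$ for all $y\in C_i$.

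Let $i(x)$ be the least $i$ with $x\in C_i$, and put
$$T(x)=\bigcap_{i\le i(x)}R_i(x)\ \setminus\bigcup_{i<i(x)}C_i.$$
This is a neighborhood of $x$ contained in $N(x,1)$. If $y\in T(x)$, then $i(y)\ge i(x)$, and consequently $T(y)\subseteq T(x)$. So $T$ is a transitive neighbornet contained in $\{d<1\}$, contradicting Proposition 3.3. □

## 4. A non-archimedean example

The gluing argument above shows why the pieces of an example for (Q2) must not form a $\sigma$-discrete family. We therefore use uncountably many letters in $B$.

Let $B$ now be the Cantor set, $A$ a disjoint set of cardinality $\mathfrak c$, and $Z=\Sigma^\omega$, with $\varphi_\sigma x=\sigma x$. A *box* is a set
$$\{x\in Z:x_i\in O_i\text{ for all }i<k\},$$
where $k\ge1$ and the $O_i$ are nonempty clopen subsets of $B$. The boxes take over the role of the countable core basis. List them as $V_0,V_1,\dots$, each one infinitely often.

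Since $|Z|=\mathfrak c$, we may let the letters $a\in A$ enumerate all sequences $(b_j,u_j)_{j\in\omega}$ in $B\times Z$ for which the $b_j$ are distinct and form a discrete subspace of $B$. For the letter $a$ with that sequence, put
$$V_{ab_j}=V_j,\qquad u_{ab_j}=u_j,\qquad\varepsilon_{ab_j}=2^{-j}.$$
For all other $b$, put $V_{ab}=\emptyset$ and choose $u_{ab}$ and $\varepsilon_{ab}$ arbitrarily. Let $d$ be a fixed point of $\Phi$ (Lemma 2.1).

Define relations $S_n$ on $Z$ by $S_0=Z\times Z$ and
$$
\begin{aligned}
S_{n+1}(bx)&=b\,S_n(x),\\
S_{n+1}(ax)&=a\,S_n(x)\ \cup\ \bigcup\{b_j\,S_n(u_j):j\ge n,\ V_j\cap S_n(x)\ne\emptyset\}.
\end{aligned}
$$
By induction on $n$, these relations are transitive and decreasing, and $S_n(x)$ contains every $y$ having the same first $n$ letters as $x$.

Moreover, $\bigcap_nS_n(x)=\{x\}$. Indeed, because of the restriction $j\ge n$, a point $y$ of the intersection has the same first letter as $x$. The tails of $x$ and $y$ then satisfy the same hypothesis, and we may repeat the argument. Hence
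$$e(x,y)=\inf\{2^{-n}:y\in S_n(x)\}$$
is a non-archimedean quasi-metric.

Put $r_n(x)=\sup\{d(x,y):y\in S_n(x)\}$. Call $a\in A$ *tame* if $\sup_jr_n(u_j)\to0$ as $n\to\infty$. Let $\Sigma_0$ consist of $B$ and the tame letters, and equip $Y=\Sigma_0^\omega$ with the topology induced by $e$.

**Lemma 4.1.** *For $x\in Y$ we have $r_n(x)\to0$. Hence $d$ has open balls on $Y$. The maps $\varphi_\sigma$ with $\sigma\in\Sigma_0$ are continuous on $Y$.*

*Proof.* From $d=\Phi d$ we get $r_{n+1}(bx)=\lambda r_n(x)$ and
$$r_{n+1}(ax)\le\lambda r_n(x)+2^{-n}+\lambda\sup_jr_n(u_j).$$
Thus $\limsup_nr_n(\sigma x)\le\lambda\limsup_nr_n(x)$ for all $\sigma\in\Sigma_0$. Iterating this and using $r_n\le1$ gives the first claim. The second follows by the triangle inequality, and the third from $\sigma S_n(x)\subseteq S_{n+1}(\sigma x)$. □

**Theorem 4.2.** *The non-archimedeanly quasi-metrizable space $Y$ is not transitive.*

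*Proof.* We show that $d$ is an obstruction on $Y$. Let $T$ be a transitive neighbornet of $Y$. Call a word $w$ over $\Sigma_0$ *good* if there are $(p,q)\in T_w$ and a box $V$ with $q\in V$ and $d(p,V)=1$. By Lemma 2.2, it suffices to check (b1) and (b2).

(b1) Let $x\in Y$, and choose $n$ with $S_n(x)\cap Y\subseteq T(x)$. Write $x=wp$ with $|w|=n$. Then $T_w(p)=Y$.

The letters $b\in B$ with $d(p,H_b)<1$ form a discrete subspace of $B$, hence a nowhere dense set. Choose a nonempty clopen $O\subseteq B$ missing that set. The box $V=\{y:y_0\in O\}$ meets $Y$, and $d(p,V)=1$. So $w$ is good.

(b2) Suppose all $w\sigma$ with $\sigma\in\Sigma_0$ are good. For $b\in B$, let $p_b,q_b$ and the box $W_b$ witness that $wb$ is good.

By Lemma 4.1, the sequences $(r_n(p_b))_n$ belong to the separable Banach space $c_0$. Since $B$ is uncountable, there are distinct $b_j\in B$ along which these sequences converge in norm. Passing to a subsequence, we may assume that the $b_j$ form a discrete subspace of $B$. A convergent sequence in $c_0$ is uniformly null. Therefore the letter $a$ belonging to $(b_j,p_{b_j})_j$ is tame.

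Let $p,q,V$ witness that $wa$ is good. Choose $n$ with $S_{n+1}(aq)\cap Y\subseteq T_w(aq)$, and then $j\ge n$ with $V_j=V$. Put $b=b_j$. Since $q\in V_j$, we have $bp_b\in S_{n+1}(aq)$. Thus
$$ap\ \ T_w\ \ aq\ \ T_w\ \ bp_b\ \ T_w\ \ bq_b.$$

Choose a clopen $O\subseteq B$ containing $b$ but no other $b_i$. Then
$$V'=\{b'y:b'\in O,\ y\in W_b\}$$
is a box containing $bq_b$. For $b'\in O\setminus\{b\}$ we have $d(ap,b'y)=1$. For $y\in W_b$,
$$d(ap,by)\ge\min\{1,\ \lambda\,d(p,V)+\lambda\,d(p_b,W_b)\}=1.$$
Hence $d(ap,V')=1$, and $w$ is good. □

Like every quasi-metrizable space, $Y$ is T$_1$. We do not know whether a regular example exists.

## 5. Compact spaces

Let $K$ again be a Cantor set with metric $\rho$. A *pattern* is a countable set $\Gamma\subseteq K\times[0,1]$ such that

- $\Gamma$ is the graph of a partial function;
- the set $\Gamma'$ of its accumulation points has an uncountable projection to $K$.

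That projection is compact and so has cardinality $\mathfrak c$. There are $\mathfrak c$ patterns. List them as $(\Gamma_\alpha)_{\alpha<\mathfrak c}$, each one uncountably often.

Recursively choose two distinct points $z_\alpha,z'_\alpha$ in the projection of $\Gamma'_\alpha$, different from all earlier choices and outside $\bigcup_{\gamma\le\alpha}\operatorname{dom}\Gamma_\gamma$. Give $z_\alpha$ the *rank* $\alpha+1$, and all other points the rank $0$. Every point of $\operatorname{dom}\Gamma_\alpha$ then has smaller rank than $z_\alpha$.

By recursion on the rank we define countable sets $D(x)$. Points of rank $0$ are *leaves*, and $D(x)=\{x\}$ for every leaf. Now let $z=z_\alpha$. If the sets $D(q)$, $q\in\operatorname{dom}\Gamma_\alpha$, are not pairwise disjoint, declare $z$ a leaf as well. Otherwise put
$$h(z)=\max\{s:(z,s)\in\Gamma'_\alpha\},$$
choose distinct pairs $(z^j,s_j)\in\Gamma_\alpha$ $(j\in\omega)$ with
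$$\rho(z,z^j)<2^{-j},\qquad s_j>h(z)-2^{-j},$$
and put $D(z)=\{z\}\cup\bigcup_jD(z^j)$. This union is disjoint.

By induction, each $y\in D(x)$ is reached from $x$ by a unique path
$$x=x_0,\quad x_1=x_0^{j_1},\quad\dots,\quad x_k=x_{k-1}^{j_k}=y.$$
Put $d(x,y)=2^{-j_1}+\dots+2^{-j_k}$, and $d(x,y)=\infty$ for $y\notin D(x)$. Uniqueness of paths gives $d(x,z)=d(x,y)+d(y,z)$ whenever the right side is finite. So $d$ is a distance, and $\rho\le d$.

Let $C_n(x)$ consist of $x$ and all $y\in D(x)$ whose path satisfies $n\le j_1<\dots<j_k$.

**Lemma 5.1.** *The sets $C_n(x)$ are compact open neighborhood bases for a scattered Hausdorff topology on $K$, in which all $d$-balls are open.*

*Proof.* The sets $C_n(x)$ decrease in $n$. If $y\in C_n(x)$, then $C_m(y)\subseteq C_n(x)$ for large $m$. Hence they are open neighborhood bases for a topology.

We have $C_n(x)\subseteq N(x,2^{1-n})$, so $d$-balls are open. Since $\rho\le d$, the topology is Hausdorff. In any nonempty subset, a point of least rank is isolated.

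For a non-leaf $x$,
$$C_n(x)=\{x\}\cup\bigcup_{j\ge n}C_{j+1}(x^j),$$
and every neighborhood of $x$ contains almost all sets in this union. Compactness follows by induction on the rank. □

**Theorem 5.2.** *There is a scattered compact Hausdorff space of cardinality $\mathfrak c$ that is not transitive.*

*Proof.* We show that $d$ is an obstruction on the locally compact space of Lemma 5.1. By Lemma 1.1, its one-point compactification is then as required.

Suppose $T\subseteq\{d<1\}$ is a transitive neighbornet, and put
$$r(x)=\sup\{d(x,y):y\in T(x)\}\in[0,1].$$
Fix a countable base for the usual topology of $K\times[0,1]$. Call a basic set $O$ *thin* if there is a countable set $M_O\subseteq K$ meeting $D(x)$ for every $x$ with $(x,r(x))\in O$. Let $M$ be the union of the sets $M_O$ over all thin $O$; it is countable.

Call $x$ *free* if $D(x)\cap M=\emptyset$. For free $x$, the pair $(x,r(x))$ lies in no thin set. Uncountably many of the leaves $z'_\alpha$ are free.

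List the basic sets that are not thin as $O_0,O_1,\dots$, each one infinitely often. Recursively choose points $q_n$ with
$$(q_n,r(q_n))\in O_n,\qquad D(q_n)\cap\big(M\cup D(q_0)\cup\dots\cup D(q_{n-1})\big)=\emptyset.$$
Put $\Gamma=\{(q_n,r(q_n)):n\in\omega\}$. Then $(x,r(x))\in\Gamma'$ for every free $x$. In particular, $\Gamma$ is a pattern.

Choose $\alpha$ with $\Gamma_\alpha=\Gamma$ and $z=z_\alpha\notin M$. The sets $D(q_n)$ are pairwise disjoint and miss $M$. So $z$ is not a leaf, and it is free. Consequently $(z,r(z))\in\Gamma'$, whence $r(z)\le h(z)$.

On the other hand, $z^j\in T(z)$ for large $j$, and then $T(z^j)\subseteq T(z)$. For $y\in T(z^j)$ we have $y\in D(z^j)$, so $d(z,y)=2^{-j}+d(z^j,y)$. It follows that
$$r(z)\ge2^{-j}+r(z^j)=2^{-j}+s_j>h(z),$$
a contradiction. □

**Corollary 5.3.** *For $\kappa\ge\mathfrak c$, neither the Cantor cube $\{0,1\}^\kappa$ nor the Tychonoff cube $[0,1]^\kappa$ is transitive.*

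*Proof.* The compact space just constructed is zero-dimensional and has weight at most $\mathfrak c$. So it embeds as a closed subspace in both cubes. It has an obstruction, and Lemma 1.1 applies. □
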